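\documentclass[12pt]{amsart}
\title[Totally real spheres with prescribed normal bundle]
{On totally real spheres with prescribed complex normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cc}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\rr}{{\bf R}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We give a short proof of Gong's theorem on the biholomorphic equivalence of
totally real, real analytic embeddings of $S^k$ in $\cc^n$. One explicit
formula replaces the $h$-principle, and neither Stein theory nor tables of
homotopy groups of Stiefel manifolds are used. The proof also shows that the
original statement needs a correction: inequivalent embeddings exist in one
more dimension when $k=7,11,15,\ldots$.
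\end{abstract}

\maketitle

\section{Introduction}

Write $T^cS^k=TS^k\otimes\cc$. For a smooth map $f\colon S^k\to\cc^n$, we
always extend $df$ to a complex linear map $T^cS^k\to\cc^n$. The map $f$ is a
{\it totally real immersion} if $df$ is injective on every fiber. By a
{\it totally real $k$-sphere} we shall mean a totally real and real analytic
embedding of $S^k$, $k\geq1$. Two such spheres $f,g$ in $\cc^n$ are
{\it equivalent} if some biholomorphic map defined near $f(S^k)$ carries
$f(S^k)$ onto $g(S^k)$.

F.~Forstneri\v{c} and J.-P.~Rosay~\cite{fr} showed that $f$ and $g$ are always
equivalent when $n\geq 3k/2$. X.~Gong~\cite{gong} found inequivalent spheres
just below this range. We shall prove his theorem in the following corrected
form.

\begin{thm}\label{thm:1}
Put $n_k=k+2[\frac{k-1}{4}]$.
\begin{itemize}
\item[(a)] For $k\leq4$, any two totally real $k$-spheres in $\cc^n$ are
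equivalent.
\item[(b)] For $k\geq5$, there are inequivalent totally real $k$-spheres in
$\cc^{n_k}$.
\item[(c)] For $k\geq5$ and $n>n_k$, any two totally real $k$-spheres in
$\cc^n$ are equivalent, unless $k\equiv3\pmod 4$ and $n=n_k+1$. In that case
there are inequivalent ones.
\end{itemize}
\end{thm}

Theorem~1.1 of~\cite{gong} is stated without the exception in (c), and in that
form it is false. (All references are to the arXiv version.) Thus we prove
every assertion of that theorem outside the exceptional family, and we disprove
it on this family. The discrepancy arises in \cite[\S4]{gong}. With $U_{n,k}$
the manifold of unitary $k$-frames in $\cc^n$, it is checked there that
$\pi_k(U_{n_k,k})$ maps onto $\pi_k(U_{n,k})$ for $n>n_k$, whereas the
conclusion requires that $\pi_k(U_k)$ do so.

As in~\cite{gong}, the spheres are distinguished by the {\it complex normal
bundle} $\nu_f=\coker df$. Let $\cc^s$ also denote the trivial bundle of rank
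$s$, and recall that $E$ is {\it stably trivial} if $E\oplus\cc^s$ is trivial
for some $s$.

\begin{thm}\label{thm:2}
A complex vector bundle of rank $r\geq1$ over $S^k$ is isomorphic to the
complex normal bundle of a totally real $k$-sphere in $\cc^{k+r}$ if and only
if it is stably trivial.
\end{thm}

This statement can be deduced from M.L.~Gromov's
$h$-principle~\cite{gromov}. Our point is that it follows from the single
formula~\eqref{eq:f} below. The formula combines a variant of the Whitney
sphere (see~\cite{weinstein}) with rapid oscillation, an idea which goes back
to J.~Nash~\cite{nash} and underlies convex integration. Explicit corrugation
formulas for totally real maps were given by M.~Theilli\`ere~\cite{theilliere}.

The largest rank of a nontrivial, stably trivial bundle over $S^k$ is also
known. B.~Nica~\cite[Proposition~5.5]{nica} obtained it from tables of unstable
homotopy groups of unitary groups, and his answer agrees with
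Theorem~\ref{thm:1}. We shall derive it directly. Those groups need not be
computed: the delicate cases come down to the fact that a cyclic group has no
noncyclic quotient.

The argument of~\cite{gong} rests on the $h$-principle, a totally real version
of Hirsch's theory of transversal fields, Grauert's Oka principle, the
Docquier--Grauert theorem, and computations of Kervaire and Sigrist. None of
these is used here. Beyond elementary facts on bundles and Steenrod operations,
we need the approximation theorems of Weierstrass and Whitney and the three
classical results listed in section two. That section treats stably trivial
bundles. Theorems~\ref{thm:2} and~\ref{thm:1} are proved in sections three and
four. We end with two complements, the unimodular form of the theorem and a
quadratic example in the first exceptional case.

\section{Stably trivial bundles over spheres}

We shall use the following results.
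\begin{itemize}
\item[(A)] (Bott periodicity~\cite{bott59}.) For $k<2m$, the group $\pi_k(U_m)$
is $0$ if $k$ is even and $\zz$ if $k$ is odd.
\item[(B)] (Bott integrality~\cite{bott58}, see also~\cite{husemoller}.) The
Chern number $c_m$ of a complex vector bundle over $S^{2m}$ is divisible by
$(m-1)!$.
\item[(C)] (See~\cite{toda}.) One has $\pi_{m+1}(S^m)=\pi_{m+2}(S^m)=\zz_2$ for
$m\geq3$, and $\pi_{m+3}(S^m)=\zz_{24}$ for $m\geq5$.
\end{itemize}

Let $p\colon U_{r+s}\to U_{r+s,s}$ send a matrix to its first $s$ columns. This
fibration gives the exact sequence
\begin{equation}\label{eq:seq}
\pi_k(U_{r+s})\stackrel{p_*}{\longrightarrow}\pi_k(U_{r+s,s})
\longrightarrow\pi_{k-1}(U_r)\longrightarrow\pi_{k-1}(U_{r+s}).
\end{equation}
Bundles of rank $r$ over $S^k$ are classified by their clutching functions in
$\pi_{k-1}(U_r)$. Hence
\begin{itemize}
\item[$(*)$] {\it there is a nontrivial bundle $E$ of rank $r$ over $S^k$ with
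$E\oplus\cc^s$ trivial if and only if $p_*$ is not onto.}
\end{itemize}
We need only $s=1$, where $U_{r+1,1}=S^{2r+1}$, and $s=2$. The two devices used
below, complex reflections and the quaternionic section, are classical
(see~\cite{james}).

\begin{lemma}\label{lemma:triv}
A stably trivial bundle $E$ of rank $r$ over $S^k$ is trivial in each of the
following cases: {\rm(i)} $r\leq1$; {\rm(ii)} $k\leq2r$; {\rm(iii)} $r$ is odd
and $k=2r+2$.
\end{lemma}

\begin{proof}
For (i), take determinants. In case (ii) we have $\pi_k(S^{2m+1})=0$ for all
$m\geq r$, so $(*)$ lets us cancel trivial summands one at a time.

In case (iii), $E\oplus\cc$ is trivial by (ii), and $\pi_k(S^{2r+1})=\zz_2$. By
$(*)$, it is enough to find one essential map $S^k\to S^{2r+1}$ which lifts to
$U_{r+1}$. For $0\leq t\leq1$ and $L\in\cc P^r$, let $\rho(t,L)$ be
multiplication by $e^{2\pi it}$ on the line $L$ and the identity on $L^\perp$.
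This defines a map $\rho\colon\Sigma\cc P^r\to U_{r+1}$ on the suspension.

The vector $p\rho(t,L)=\rho(t,L)e_1$ equals $e_1$ exactly when $t\in\{0,1\}$ or
$L\perp e_1$. Any other unit vector $v$ is attained exactly once. Indeed, $L$
must be spanned by $v-e_1$, and then the components of $v$ and $e_1$ in $L$ are
distinct and of equal length, which determines $t$. Thus, up to a homotopy
equivalence of the target, $p\rho$ is the suspension of the quotient map
$q\colon\cc P^r\to\cc P^r/\cc P^{r-1}=S^{2r}$.

Let $H\colon S^{2r+1}\to\cc P^r$ be the Hopf map. The mapping cone of $qH$ is
$\cc P^{r+1}/\cc P^{r-1}$. In its mod $2$ cohomology we have
$Sq^2u^r=ru^{r+1}\neq0$, where $u$ is the hyperplane class. Since $Sq^2$
commutes with suspension, $\Sigma(qH)$ is essential. Hence so is
$p\circ\rho\circ\Sigma H$.
\end{proof}

\begin{lemma}\label{lemma:nontriv}
Let $r\geq2$. There is a nontrivial, stably trivial bundle of rank $r$ over
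$S^k$ in each of the following cases: {\rm(i)} $k=2r+1$; {\rm(ii)} $r$ is even
and $2r+2\leq k\leq2r+4$.
\end{lemma}

\begin{proof}
(i) Otherwise $(*)$ gives a map $g\colon S^{2r+1}\to U_{r+1}$ whose first column
has degree one. Up to sign, this degree is the Euler number $c_{r+1}$ of the
bundle over $S^{2r+2}$ with clutching function $g$. By (B), $r!$ divides $1$,
which is absurd.

(ii) The fibration $U_{r+2,2}\to S^{2r+3}$ has fiber $S^{2r+1}$. As $r$ is even,
it has the section $z\mapsto(z,Jz)$, where
$Jz=(-\bar z_2,\bar z_1,\ldots,-\bar z_{r+2},\bar z_{r+1})$. Therefore
$$
\pi_k(U_{r+2,2})=\pi_k(S^{2r+1})\oplus\pi_k(S^{2r+3}).
$$
By (A) and (C), the source and target of $p_*$ for $s=2$ are as follows.
$$
\begin{array}{c|ccc}
k & 2r+2 & 2r+3 & 2r+4\\ \hline
\pi_k(U_{r+2}) & 0 & \zz & \text{cyclic}\\
\pi_k(U_{r+2,2}) & \zz_2 & \zz_2\oplus\zz & \zz_{24}\oplus\zz_2
\end{array}
$$
The entry ``cyclic'' comes from the following instance of~\eqref{eq:seq}:
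$$
\zz=\pi_{2r+5}(S^{2r+5})\longrightarrow\pi_{2r+4}(U_{r+2})
\longrightarrow\pi_{2r+4}(U_{r+3})=0.
$$
In no column can $p_*$ be onto, so $(*)$ applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

The bundle $T^cS^k\oplus\cc$ is trivial, and $T^cS^k\oplus\nu_f\cong\cc^n$.
Hence $\nu_f$ is always stably trivial.

For the converse, recall that injective bundle maps over $S^k$ have isomorphic
cokernels if they are homotopic through injective maps. In particular, a
uniformly small perturbation affects neither injectivity nor the isomorphism
class of the cokernel.

We begin with a totally real immersion $w\colon S^k\to\cc^k$ which is real
valued on a cap. Write the points of $S^k$ as $(x,t)\in\rr^k\times\rr$, and let
$D$ be the cap $t\geq1/2$. Choose a smooth real function $h$ with $h'(0)\neq0$
and $h(t)=0$ for $t\geq1/2$, and put
$$
w(x,t)=(1+ih(t))\,x.
$$
A vector $(\xi,\tau)\in T^c_{(x,t)}S^k$ satisfies $x\cdot\xi+t\tau=0$, and
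$dw(\xi,\tau)=(1+ih)\xi+ih'\tau x$. Hence
$$
x\cdot dw(\xi,\tau)=\tau\,\bigl(-t+i(h'|x|^2-th)\bigr).
$$
The last factor has nonzero real part if $t\neq0$, and it equals $ih'(0)$ if
$t=0$. So $dw(\xi,\tau)=0$ forces $\tau=0$, and then $\xi=0$. Thus
$dw\colon T^cS^k\to\cc^k$ is a bundle isomorphism.

Now let $E$ be stably trivial of rank $r\geq1$, and put $n=k+r$. By
Lemma~\ref{lemma:triv}\,(ii), $E\oplus\cc^k\cong\cc^n$. So $E\cong\coker A$,
where $A=(a_1,\ldots,a_k)$ is a smooth $n\times k$ matrix function on $S^k$ of
rank $k$. After composing $A$ with a smooth map $S^k\to S^k$ of degree one which
is constant outside $D$, we may assume that $A$ is constant outside $D$. For
$\lambda>0$, define
\begin{equation}\label{eq:f}
f=\frac1{i\lambda}\sum_{j=1}^k e^{i\lambda w_j}\,a_j\colon S^k\to\cc^n.
\end{equation}
Like $dw$, the map
$\theta=(e^{i\lambda w_1}dw_1,\ldots,e^{i\lambda w_k}dw_k)$ is an isomorphism
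$T^cS^k\to\cc^k$, and
$$
df\circ\theta^{-1}
=A+\frac1{i\lambda}\sum_{j=1}^k e^{i\lambda w_j}\,da_j\circ\theta^{-1}.
$$
Outside $D$ the sum vanishes, since $da_j=0$. On $D$ it is bounded independently
of $\lambda$, since all the exponentials have modulus one there. Hence
$df\circ\theta^{-1}\to A$ uniformly as $\lambda\to\infty$. For large $\lambda$,
therefore, $f$ is a totally real immersion with $\nu_f\cong\coker A\cong E$.

Fix such a $\lambda$. Since $2n\geq2k+1$, Whitney's theorem
(see~\cite[Chapter~2]{hirsch}) gives smooth embeddings arbitrarily $C^1$-close
to $f$. By the Weierstrass theorem we may take them to be polynomial. A
sufficiently close one is a totally real $k$-sphere with complex normal bundle
isomorphic to $E$. This proves Theorem~\ref{thm:2}.

\section{Proof of Theorem~\ref{thm:1}}

The only complex analysis we need is the following special case of
\cite[Lemma~4.1]{gong}. In this case the usual complexification argument
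suffices.

\begin{lemma}\label{lemma:eq}
Let $f,g$ be totally real $k$-spheres in $\cc^n$, with $\nu_f$ trivial. Then $g$
is equivalent to $f$ if and only if $\nu_g$ is trivial.
\end{lemma}

\begin{proof}
If $F$ is an equivalence, then $dF$ induces an isomorphism $\nu_f\to\nu_g$
covering the diffeomorphism $g^{-1}Ff$. So $\nu_g$ is trivial.

For the converse, let $r=n-k$, and choose $v_1,\ldots,v_r\colon S^k\to\cc^n$
representing a frame of $\nu_f$. This is an open condition, so the $v_j$ may be
taken to be polynomial. The quadric $Q=\{y\in\cc^{k+1}\colon\sum y_j^2=1\}$
complexifies $S^k$, and $f$ extends holomorphically to a neighborhood of $S^k$
in $Q$. Near $S^k\times0$ in $Q\times\cc^r$, put
$$
\Phi_f(y,\zeta)=f(y)+\zeta_1v_1(y)+\ldots+\zeta_rv_r(y).
$$
On the compact set $S^k\times0$ this holomorphic map is injective, and its
differential is invertible because $TQ|_{S^k}=T^cS^k$. Hence it is biholomorphic
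near that set. If $\nu_g$ is trivial too, then $\Phi_g\circ\Phi_f^{-1}$ is an
equivalence.
\end{proof}

We can now prove Theorem~\ref{thm:1}. Put $r=n-k$. If $r=0$, any two spheres are
equivalent by Lemma~\ref{lemma:eq}. If $r\geq1$, Theorem~\ref{thm:2} and
Lemma~\ref{lemma:eq} show that {\it $\cc^n$ contains inequivalent totally real
$k$-spheres if and only if $S^k$ carries a nontrivial, stably trivial bundle of
rank $r$.}

For $k\leq4$ we have $r\leq1$ or $k\leq2r$, so Lemma~\ref{lemma:triv} gives (a).
For $k\geq5$, write $k=4m+j$ with $m\geq1$ and $1\leq j\leq4$. Then $n_k=k+2m$.

\vspace{1ex}
\noindent{\bf Case 1.} $r=2m$. Here $r$ is even and $k=2r+j$, so
Lemma~\ref{lemma:nontriv} gives (b).

\vspace{1ex}
\noindent{\bf Case 2.} $r>2m$. If $k\leq2r$, all spheres are equivalent by
Lemma~\ref{lemma:triv}\,(ii). Otherwise $r=2m+1$ and $j$ is $3$ or $4$. For
$j=4$ we have $k=2r+2$, and all spheres are equivalent by
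Lemma~\ref{lemma:triv}\,(iii). For $j=3$ we have $k=2r+1$, and
Lemma~\ref{lemma:nontriv}\,(i) gives inequivalent spheres. This proves (c), and
with it Theorem~\ref{thm:1}.

\vspace{1.5ex}
Gong also showed that for $k\leq4$ and $n>k$ the equivalences can be chosen to
preserve $\Omega=dz_1\wedge\ldots\wedge dz_n$. His idea of correcting the
Jacobian along one normal direction takes the following form here. It covers
every case of Theorem~\ref{thm:1} with $n>k$ in which all spheres are
equivalent.

\begin{prop}
If $n>k$, two totally real $k$-spheres $f,g$ in $\cc^n$ with trivial complex
normal bundles are equivalent by a map preserving $\Omega$.
\end{prop}

\begin{proof}
Contracting $dy_1\wedge\ldots\wedge dy_{k+1}$ with
$\sum y_j\,\partial/\partial y_j$ gives a holomorphic volume form on $Q$. Let
$\omega$ be its product with $d\zeta_1\wedge\ldots\wedge d\zeta_r$. Write
$\Phi_f^*\Omega=b\,\omega$, where $b$ has no zeros, and put
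$$
\Psi_f(y,\zeta_1,\zeta')
=\Bigl(y,\int_0^{\zeta_1}b(y,s,\zeta')\,ds,\ \zeta'\Bigr).
$$
Then $\Psi_f$ fixes $S^k\times0$ pointwise and $\Psi_f^*\omega=b\,\omega$. So it
is biholomorphic near $S^k\times0$, and
$\Phi_g\Psi_g^{-1}\Psi_f\Phi_f^{-1}$ is the required map.
\end{proof}

Since the exception in (c) contradicts the statement in~\cite{gong}, we confirm
its first instance by an example which is independent of
Theorem~\ref{thm:2} and of section two. Note that $n_7=9$.

\begin{prop}
For $z\in\cc^4$ and $|l|\leq3$, put $b_l(z)=\sum_{i-j=l}z_i\bar z_j$. Then
$$
f=(z,b_{-3},b_{-2},b_{-1},b_1,b_2,b_3)\colon S^7\to\cc^{10}
$$
is a totally real $7$-sphere which is not equivalent to the standard sphere
$S^7\subset\rr^8\subset\cc^{10}$.
\end{prop}

\begin{proof}
The $7\times4$ matrix $M(z)=(\partial b_l/\partial\bar z_j)$ sends
$\eta\in\cc^4$ to the coefficients of the Laurent polynomial
$(\sum z_iT^i)(\sum\eta_jT^{-j})$. It is therefore injective for $z\neq0$. So
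the graph of $(b_{-3},\ldots,b_3)$ over $\cc^4\setminus0$ is totally real in
$\cc^{11}$, with complex normal bundle $\coker M$. Since $b_0=|z|^2$, the sphere
$f$ is the transverse intersection of this graph with the complex hyperplane
$b_0=1$. Hence $f$ is totally real and $\nu_f\cong\coker M|_{S^7}$.

The standard sphere has trivial complex normal bundle. Suppose that $\nu_f$ were
trivial as well. Being linear in $z$, the matrix $M$ defines a bundle map
$\mathcal O(-1)^4\to\mathcal O^7$ over $\cc P^4\supset\cc^4$, injective away
from the origin. Its cokernel over $\cc P^4\setminus\{|z|<1\}$ would then extend
to a topological bundle of rank $3$ over $\cc P^4$. On the hyperplane at
infinity the total Chern class is $(1-u)^{-4}$, so the extension would have
$$
c_1=4u,\qquad c_2=10u^2,\qquad c_3=20u^3.
$$
By the splitting principle, the mod $3$ Steenrod power satisfies
$P^1c_2=c_1^2c_2-2c_2^2-c_1c_3$ for every bundle of rank $3$. This reads
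$20u^4\equiv-120u^4\pmod 3$, a contradiction.
\end{proof}

\end{document}
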